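\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\calclayout

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\ex}{\varepsilon}
\newcommand{\posmod}{\xrightarrow{+}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\title{Monodromy of normal bundles of Brill--Noether curves}
\author{Claude}
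\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $K$ such that the normal bundle of a general Brill--Noether curve of genus $g\geq 2$ and degree $d\geq Kr$ in $\PP^r$ is stable, and its Narasimhan--Seshadri representation has dense image in $PU(r-1)$. Equivalently, every Schur functor of the normal bundle is stable. For each $r$, this covers all but finitely many pairs $(d,g)$ with $g\geq 2$. We reach the same conclusion for the normal bundle and the higher conormal bundles of an arbitrary curve of genus at least $5$ embedded by a complete linear series of large degree.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $C\subset\PP^r$, $r\geq 3$, be a smooth curve of degree $d$ and genus $g$ over the complex numbers. Its normal bundle $N_C$ describes its first infinitesimal neighborhood. The higher neighborhoods are built from the bundles $I_C^m/I_C^{m+1}=\Sym^mN_C^*$, and the deformations of $N_C$ are governed by $N_C\otimes N_C^*$. The stability of $N_C$ has been studied since the 1980s. The purpose of this paper is to prove the stability of all the irreducible tensor bundles of $N_C$ at once.

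Call a bundle $E$ of rank $n\geq 2$ on a curve \emph{fully stable} if the Schur functor $\mathbb S_\lambda E$ is stable for every partition $\lambda$ with at most $n$ parts. By the theorem of Narasimhan and Seshadri \cite{NS}, a stable bundle comes from an irreducible representation $\pi_1(C)\to PU(n)$. The Zariski closure of the image in $PGL_n$ is the \emph{monodromy group} of $E$. A bundle is fully stable exactly when it is stable and its monodromy group is $PGL_n$.

A triple $(d,g,r)$ is a \emph{BN triple} if
\[
\rho(d,g,r)=g-(r+1)(g-d+r)\geq 0.
\]
For such a triple, exactly one component of the Hilbert scheme of nondegenerate curves dominates $M_g$. Its members are the \emph{Brill--Noether curves}, or \emph{BN-curves}. We say that the triple is fully stable if the general BN-curve has fully stable normal bundle.

\subsection{Results}
The main result is the following.

\begin{theorem}\label{main}
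A BN triple $(d,g,r)$ with $g\geq 2$ and $r\geq 3$ is fully stable in each of the following cases:
\begin{enumerate}
\item $r\geq 20$ and $g\geq 50r$;
\item $d\geq 4g+10r$;
\item $g\geq 10r^4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $K$ such that the normal bundle of a general BN-curve $C\subset\PP^r$ of genus $g\geq 2$ and degree $d\geq Kr$ is stable with monodromy group $PGL_{r-1}$. In particular, $I_C^m/I_C^{m+1}$ is stable for every $m\geq 1$, and it remains stable on every connected finite cover of $C$.
\end{corollary}

Parts (1) and (2) give $K=210$ for $r\geq 20$, and parts (2) and (3) give $K=3\cdot 10^5$ for the remaining $r$. The assertion on covers holds because a subgroup of finite index in a dense subgroup of $PGL_{r-1}$ is dense. There is no hypothesis on $\rho$ beyond $\rho\geq 0$.

At the opposite extreme, where $d/r$ is close to $1$, we can treat every curve. For a line bundle $L$ of large degree, let $R^k(L)$ be the kernel of the evaluation map $H^0(L)\otimes\OO_C\to P^k(L)$ to the bundle of $k$-jets. Thus $R^1(L)=N_C^*\otimes L$ for the embedding by $|L|$.

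\begin{theorem}\label{complete}
Let $C$ be any smooth projective curve of genus $g\geq 5$, and let $k\geq 1$. Then $R^k(L)$ is fully stable for every line bundle $L$ of sufficiently large degree. In particular, the $m$-canonical embedding of $C$ has fully stable normal bundle for $m\gg0$.
\end{theorem}

\begin{remark}
We have not optimized the constants. Canonical curves lie outside the range of both theorems. Our results also do not settle the conjecture of Coskun, Larson and Vogt \cite{CLV} that, with $r$ allowed to vary, only finitely many BN triples with $g\geq 2$ fail to be stable.
\end{remark}

\subsection{Normal bundles with small monodromy}
No bundle on a curve of genus at most $1$ is fully stable. In higher genus, full stability is strictly stronger than stability, even for general BN-curves.

\begin{example}[Canonical curves of genus $8$]
By a theorem of Mukai, the general canonical curve $C$ of genus $8$ is a linear section of the Grassmannian $G(2,6)$. Hence $N_C(-1)\cong\bigwedge^2Q|_C$, where $Q$ is the tautological quotient of rank $4$. This bundle is stable \cite{Bruns}. However, it carries a nondegenerate quadratic form with values in $\det Q$, so $\Sym^2N_C$ has a line bundle as a direct summand.
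\end{example}

\subsection{History of the problem}
The closest earlier result is due to Coskun and Smith \cite{CS}. They prove that, for each $r$, all but finitely many BN triples with $g\geq 2$ have stable normal bundle. Their bound on the genus has order $7r^3/2$, and their theorem holds in every characteristic. Over $\CC$, Theorem \ref{main} makes this bound linear in $r$ and replaces stability by full stability.

Stability in large degree was studied by Ballico and Ramella \cite{BR} and by Ran \cite{Ran}. The stable triples are classified for $r=3$ in \cite{CLV} and for $r=4$ in \cite{CJL}. Liu \cite{Liu} determined the semistable triples of genus $2$, and proved semistability when $d=g+r$ and $r\geq 3g+1$. Larson and Vogt \cite{LV} solved the interpolation problem for BN-curves, and their work is one of our main tools.

The bundles $R^k(L)$ were studied by Ein and Lazarsfeld \cite{EL}. Du and Sun \cite{DS} proved that they are stable in large degree, and Theorem \ref{complete} builds on this. Monodromy groups of stable bundles are discussed in general by Balaji and Koll\'ar \cite{BK}, and are computed for certain syzygy bundles in \cite{KK}. We are not aware of an earlier determination of these groups for general BN-curves.

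\subsection{The strategy}
In large degree, we show that arbitrary bundles are limits of normal bundles. This gives part (2) of Theorem \ref{main}, and a degeneration from \cite{CS} then gives part (3).

Part (1) requires a different idea, because in that range normal bundles usually have far fewer moduli than arbitrary bundles. We break off a rational curve on which the normal bundle is unbalanced in exactly one direction. The limit is then a parabolic bundle on the remaining component, and its local monodromies are complex reflections. An irreducible primitive group containing a reflection of large order is the whole general linear group, so the main task is to prove that this parabolic bundle is stable.

If it were not, there would be a destabilizing subbundle defined over the function field of the family. A theorem of Ciliberto \cite{Cil} expresses its determinant in terms of the canonical class, the hyperplane class and the marked points. We break off further rational curves to constrain the coefficients, and the constraints are inconsistent. Rationality of the determinant of a destabilizing subbundle is used in other settings in \cite{CS} and \cite{Liu}.

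For Theorem \ref{complete}, we compute the endomorphisms of the fourth tensor power and apply the eighth moment theorem of Guralnick and Tiep \cite{GT}.

\subsection*{Organization of the paper}
Background is collected in \S\ref{prelim}. Parts (2) and (3) of Theorem \ref{main} are proved in \S\ref{degree}. The two degeneration lemmas occupy \S\ref{degen}, and they are applied to part (1) in \S\ref{genus}. Theorem \ref{complete} is proved in \S\ref{arbitrary}.

\section{Preliminaries}\label{prelim}

This section fixes notation and states the results that we quote. When discussing curves in $\PP^r$, we write
\[
n=r-1\qquad\text{and}\qquad \cN_C=N_C(-1).
\]
The bundle $\cN_C$ has rank $n$ and degree $2g-2+2d$. The \emph{excess} of a subsheaf $F\subset E$ is
\[
\ex(F)=\deg F-\rk(F)\,\mu(E),\qquad\text{where }\mu(E)=\deg E/\rk E.
\]

\subsection{Fully stable bundles}
If $E$ is stable, then $\mathbb S_\lambda E$ is polystable. Its stable summands correspond to the irreducible summands of $\mathbb S_\lambda\CC^n$ under the preimage of the monodromy group in $GL_n$.

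\begin{lemma}\label{basic}
\begin{enumerate}
\item A stable bundle is fully stable if and only if its monodromy group is $PGL_n$. Full stability is a Zariski open condition.
\item On a curve of genus at least $2$, there are fully stable bundles of every rank $n\geq 2$ and every degree.
\item Suppose that a bundle on a connected nodal curve with smooth components is semistable on every component and fully stable on one of them. Then its general deformation to a smooth curve, in any given family, is fully stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E$ and its bundle of traceless endomorphisms are stable, then the Lie algebra of the monodromy group is $0$ or $\mathfrak{sl}_n$. By Jordan's theorem, the irreducible representations of finite subgroups of $SL_n$ have dimension bounded in terms of $n$. The stability of a single large symmetric power therefore excludes the first case. So the stability of three Schur functors implies that the group is $PGL_n$, which in turn implies the stability of all of them. (Compare \cite{BK}.)

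(2) Send the first pair of standard generators of $\pi_1(C)$ to generators of a dense subgroup of $SU(n)$. Every element of $SU(n)$ is a commutator. Hence the other generators can be chosen so that the product of the commutators is any prescribed central element.

(3) Schur functors of semistable bundles are semistable. Apply \cite[Proposition 2.3 and Lemma 4.1]{CLV}, which give the same statement for stability, to the three Schur functors in (1).
\end{proof}

A \emph{reflection} is a diagonalizable automorphism whose fixed space is a hyperplane. An irreducible representation is \emph{primitive} if it is not a direct sum of two or more subspaces permuted by the group. The next lemma is a variant of a well-known criterion (see \cite{BH}).

\begin{lemma}\label{group}
Let $G\subset GL(V)$ be a closed, irreducible, primitive subgroup containing the scalars. Suppose that $G$ contains a reflection $\gamma$ whose order is sufficiently large in terms of $\dim V$. Then $G=GL(V)$.
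\end{lemma}

\begin{proof}
By Clifford theory, $V=A\otimes B$, where $G^0$ acts irreducibly on $A$ and trivially on $B$, and $G$ preserves the tensor decomposition. Since $\gamma$ is a reflection, $A$ or $B$ has dimension $1$.

If $\dim A=1$, then $G$ is finite modulo scalars. Its abelian normal subgroups are scalar by primitivity, so Jordan's theorem bounds the order of $\gamma$. We may thus assume that the Lie algebra $\mathfrak g$ acts irreducibly.

Let $V=P\oplus P'$ be the eigenspace decomposition of $\gamma$, with $\dim P=1$. Under conjugation by $\gamma$, we have $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$ with $\mathfrak g_-\subset\Hom(P,P')$ and $\mathfrak g_+\subset\Hom(P',P)$. The subspace $P+\mathfrak g_-P$ is $\mathfrak g$-invariant, so $\mathfrak g_-=\Hom(P,P')$. Dually, $\mathfrak g_+=\Hom(P',P)$. These two spaces generate $\mathfrak{sl}(V)$.
\end{proof}

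\subsection{Modifications and parabolic bundles}
For an effective Cartier divisor $D$ and a subbundle $P\subset E|_D$, set
\[
E[D\posmod P]=\ker(E\to E|_D/P)\otimes\OO(D).
\]
Its restriction to $D$ is an extension of $P\otimes\OO(D)$ by $E|_D/P$.

If a curve $R$ passes through a finite set $\Gamma\subset C$, then $N_C[\Gamma\posmod R]$ denotes the modification at each point of $\Gamma$ toward the tangent direction of $R$. When $C\cup R$ is nodal with $C\cap R=\Gamma$, this bundle is $N_{C\cup R}|_C$ \cite{HH}. For $u\in\PP^r$, the symbol $[D\posmod u]$ denotes the modification toward the line subbundle of normal directions pointing to $u$. We abbreviate $[p\posmod q][q\posmod p]$ to $[p\leftrightarrow q]$.

Our parabolic bundles consist of a bundle $E$ together with a line $P_x\subset E|_x$ and a rational weight $\theta_x\in(0,1)$ for each $x$ in a finite set $\Gamma$. The parabolic degree of a subbundle $F$ is $\deg F+\sum_{P_x\subset F}\theta_x$.

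By Mehta and Seshadri \cite{MS}, a stable parabolic bundle comes from an irreducible representation $\pi_1(C\setminus\Gamma)\to PU(n)$. The local monodromy at $x$ is the class of a reflection with eigenvalue $e^{2\pi i\theta_x}$. Suppose that $\theta_x=a_x/M$ and that $\pi\colon\tilde C\to C$ is a cyclic cover of degree $M$ with a single point $\tilde x$ over each $x\in\Gamma$. Then the pulled back representation is the Narasimhan--Seshadri representation of
\begin{equation}\label{orbifold}
(\pi^*E)[a_x\tilde x\posmod P_x]_{x\in\Gamma}.
\end{equation}
In particular, if the parabolic bundle has monodromy group $PGL_n$, then \eqref{orbifold} is fully stable.

\subsection{Specializations of BN-curves}\label{special}
Let $H$ be a hyperplane transverse to $C$, and let $\Gamma\subset C\cap H$ consist of $r+1$ points in linear general position in $H$. A \emph{hyperplane curve} for $C$ is a rational normal curve $R\subset H$ of degree $n$ through such a set $\Gamma$.

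Represent the points of $\Gamma$ by vectors $v_i$ with $\sum v_i=0$. The rational normal curves through $\Gamma$ are the curves $\xi\mapsto\sum v_i/(\xi-\xi_i)$. They are parameterized by $M_{0,r+1}$, and exactly one of them passes through a general point of $H$. The tangent line at $v_i$ points toward $\sum_{j\neq i}v_j/(\xi_i-\xi_j)$. Letting the $\xi_i$ collide in pairs proves the following.

\begin{lemma}\label{pairs}
Given disjoint pairs of points of $\Gamma$, we may specialize $R$ so that the modifications toward $R$ at each pair $\{p,q\}$ become $[p\leftrightarrow q]$.
\end{lemma}

Attaching a hyperplane curve adds $(n,r,-1)$ to $(d,g,\rho)$. Attaching a $2$-secant line adds $(1,1,1)$.

\begin{lemma}[{\cite[Lemmas 5.7 and 5.8]{LV}, \cite[Lemma 2.5]{CS}}]\label{attach}
Let $C$ be a general BN-curve of genus at least $2$. Its union with a general $2$-secant line is a BN-curve. Its union $X$ with $m\leq\rho$ general hyperplane curves $R_i$ is a BN-curve, and $\cN_X|_{R_i}\cong\OO_{\PP^1}(3)^{\oplus n}$.
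\end{lemma}

For a nodal curve $X$, let $N_X'\subset N_X$ be the subsheaf of deformations preserving the nodes. Let $\cH$ be the space of nodal BN-curves of given degree and genus with $H^1(N_X')=0$. It is smooth and irreducible, and the smoothing parameters of the nodes are part of a system of local coordinates on it. The curves in Lemma \ref{attach} lie in $\cH$. To see this, use the sequence
\[
0\to N_{Y\cup R}|_R(-Y\cap R)\to N'_{Y\cup R}\to N'_Y\to 0
\]
for each attached rational curve $R$, and note that the first term has no $H^1$.

\subsection{Interpolation}
A bundle $E$ satisfies \emph{interpolation} if $H^1(E)=0$ and, for a general effective divisor $D$ of any degree, one of $H^0(E(-D))$ and $H^1(E(-D))$ vanishes.

\begin{theorem}[Larson--Vogt \cite{LV}]\label{interp}
Let $C$ be a general BN-curve.
\begin{enumerate}
\item If $d>g+r$, then $N_C$ satisfies interpolation.
\item Suppose that $g\geq 3$, $d\geq g+r$, $0\leq l\leq r/2$ and $0\leq m\leq\rho$. For general points $p_i,q_i\in C$ and general hyperplane curves $R_i\supset\Gamma_i$, the bundle
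\[
N_C[p_1\leftrightarrow q_1]\cdots[p_l\leftrightarrow q_l][\Gamma_1\posmod R_1]\cdots[\Gamma_m\posmod R_m]
\]
satisfies interpolation.
\end{enumerate}
\end{theorem}

Part (2) is the statement $I(d,g,r,l,m)$ of \cite[\S4]{LV}, which that paper proves for all good tuples. We use interpolation only through the following estimate (compare \cite{Liu}).

\begin{lemma}\label{excess}
If a bundle $E$ of rank $n$ satisfies interpolation, then every subsheaf $F$ of rank $k$ has $\ex(F)\leq k(n-k)/n$.
\end{lemma}

\begin{proof}
Write $\chi(E)=an+b$ with $0\leq b<n$. The twists of $E$ down by $a$ and by $a+1$ general points have $b$ and $0$ sections, respectively. Hence $\chi(F)\leq ak+\min(k,b)$, and $\ex(F)\leq\min(k,b)-kb/n\leq k(n-k)/n$.
\end{proof}

\subsection{Rationally determined line bundles}

\begin{theorem}[Ciliberto \cite{Cil}]\label{ciliberto}
Let $g\geq3$, $r\geq 3$ and $\rho\geq 2$. The group of rational sections of the relative Picard scheme of the universal curve over $\cH$ is generated by the canonical bundle and $\OO(1)$.
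\end{theorem}

\begin{corollary}\label{franchetta}
With the same hypotheses, let $U$ parameterize smooth BN-curves $C$ with effective divisors $\Delta_0,\dots,\Delta_s$ of fixed degrees. Let $B\to U$ be a dominant map of irreducible varieties whose general fiber is a rational variety. Then every rational section of the relative Picard scheme over $B$ has the form
\[
\omega_C^{a}\otimes\OO_C(b)\otimes\OO_C\Big(\sum c_i\Delta_i\Big),\qquad a,b,c_i\in\ZZ.
\]
\end{corollary}

\begin{proof}
For a very general $C$, the section gives a rational map $B_C\dashrightarrow\Pic C$. It is constant on rational varieties, so it factors through a product of symmetric powers of $C$. The Jacobian has endomorphism ring $\ZZ$, so the map is a translate of $\sum c_i\Delta_i$. One choice of the $c_i$ works for a dense set of curves $C$, hence for the general one. After subtracting $\sum c_i\Delta_i$, the section descends to $\cH$.
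\end{proof}

\section{Curves of large degree}\label{degree}

Here we prove parts (2) and (3) of Theorem \ref{main}. Call a bundle on a smooth curve a \emph{limit of type $(d,g,r)$} if it lies in the closure of the locus of line bundle twists of normal bundles of smooth BN-curves of that type. The closure is taken in the stack of curves with a vector bundle.

Let $C$ be a general BN-curve. Attaching $s$ general $1$-secant lines and applying \cite[Lemma 3.4]{CS} shows that
\begin{equation}\label{tails}
N_C[2p_1\posmod u_1]\cdots[2p_s\posmod u_s]
\end{equation}
is a limit of type $(d+s,g,r)$, for general $p_i\in C$ and $u_i\in\PP^r$. When $s=n$ and all the $p_i$ tend to one point $p$, this bundle tends to $N_C(2p)$. We obtain the following.

\begin{lemma}\label{period}
If $(d,g,r)$ is fully stable, then so is $(d+n,g,r)$.
\end{lemma}

\begin{proposition}\label{dominant}
Let $g\geq 2$ and $d>g+r+2gn$. On a general curve of genus $g$, every bundle of rank $n$ and degree $(r+1)d+2g-2$ is a limit of type $(d,g,r)$.
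\end{proposition}

\begin{proof}
Let $C$ be a general BN-curve of degree $d-2gn$, put $N=N_C$, and let $D=p_1+\dots+p_{2g}$ be general. By Theorem \ref{interp} and Lemma \ref{excess}, the Harder--Narasimhan slopes of $N$ differ from $\mu(N)$ by less than $1$. Therefore $\Hom(N,N\otimes\omega_C(-D))=0$, and dually $H^1(\End(N)(D))=0$. After choosing a local coordinate $z$ at each $p_i$, we get a surjective coboundary map
\[
\partial\colon\bigoplus_i\End(N|_{p_i})\longrightarrow H^1(\End N).
\]

For each $i$, choose general points $u_{i1},\dots,u_{in}\in\PP^r$. The directions pointing to them give a frame $e_{i1},\dots,e_{in}$ of $N$ near $p_i$. For small $\tau=(\tau_{ij})$, let $N_{\tau,u}$ be the modification of $N$ generated near $p_i$ by the sections $(z-\tau_{ij})^{-2}e_{ij}$. By \eqref{tails}, it is a limit of type $(d,g,r)$.

We have $N_{0,u}=N(2D)$ for every $u$. Moreover, $N_{\tau,u}$ is obtained by regluing $N(2D)$ around $p_i$ by the matrix which is diagonal in the frame $e_{ij}$ with entries $(1-\tau_{ij}/z)^{-2}$. The classifying map $\Phi$ to the Kuranishi space of $N(2D)$, an open subset of $H^1(\End N)$, therefore satisfies, up to sign,
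\[
\Phi(t\tau,u)=2t\,\partial\big(A_1(\tau,u),\dots,A_{2g}(\tau,u)\big)+O(t^2).
\]
Here $A_i(\tau,u)$ has eigenvectors $e_{ij}(p_i)$ and eigenvalues $\tau_{ij}$.

The tuple $(A_i)$ is a general tuple of endomorphisms. So $t^{-1}\Phi(t\tau,u)$ is a submersion at a general $(\tau,u)$ for $t=0$, and hence for small $t$. Thus the image of $\Phi$ contains an open set. The stack of bundles on $C$ of given rank and degree is irreducible, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $C$ be a general BN-curve of genus $2$ or $3$ and degree at least $7r$. A general elementary modification of a general bundle is again general. By Proposition \ref{dominant} and Lemma \ref{basic}, $N_C$ is fully stable, and it remains so after any number of general elementary modifications. In particular, we may assume that $g\geq 4$.

Choose $g_1\in\{2,3\}$ so that $\nu=g-g_1+1$ is even. Choose $e$ with
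\[
2\nu+r\leq e<2\nu+2r\qquad\text{and}\qquad n\mid 2e-2+\nu.
\]
Then $d-e>2\nu+8r$. Let $C$ be a general BN-curve of degree $d-e$ and genus $g_1$, and let $Z$ be a general rational curve of degree $e$.

The bundles $\cN_C$ and $\cN_Z$ are globally generated. It follows that $H^1(N(-2\Gamma))=0$ on either curve, for any set $\Gamma$ of $\nu$ points. So both curves can be made to pass through $\nu$ general points with general tangent directions. We can therefore arrange that they meet along $\Gamma$ and that the tangent directions of each are general with respect to the other. Since $N_Z(-2\Gamma)$ is globally generated, we may assume that they meet nowhere else.

The union $X=C\cup Z$ has degree $d$ and genus $g$. It is a BN-curve because $H^1(\OO_X(1))=0$. The bundle $N_X|_C$ is fully stable. The bundle $N_Z$ is balanced \cite{Sac}, and general modifications keep it balanced. Since $n$ divides its degree, $N_X|_Z$ is semistable. Now apply Lemma \ref{basic}(3).
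\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Suppose that $(d,g,r)$ is fully stable and $\rho\geq n$. Attach $n$ general hyperplane curves to a general BN-curve $C$. As observed in \cite[Lemma 4.1]{CS}, when they all pass through the same set $\Gamma$, the restriction of the normal bundle to $C$ specializes to $N_C(\Gamma)$. By Lemmas \ref{basic} and \ref{attach}, the triple $(d+n^2,g+rn,r)$ is fully stable.

Now let $g\geq 10r^4$. Write $g=g_0+qrn$ with $2\leq g_0\leq rn+1$, and put $d_0=d-qn^2$. Then
\[
(r+1)d_0\geq\rho(d_0,g_0,r)\geq qn\geq 10r^3-r.
\]
Hence $d_0\geq 7r^2\geq 4g_0+10r$. Apply part (2) to $(d_0,g_0,r)$, and then apply the previous paragraph $q$ times.
\end{proof}

\section{Degenerations}\label{degen}

This section contains two results on families of bundles. In both, $B$ is a smooth irreducible variety carrying a family of nodal curves and a bundle $\cE$ of rank $n$ on that family. We assume that the smoothing parameters of the nodes of the distinguished fiber are part of a system of local coordinates on $B$. This holds whenever $B$ is smooth over $\cH$.

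\subsection{Contracting an unbalanced rational curve}

\begin{lemma}\label{weights}
Let the distinguished fiber be $C\cup R$, where $C$ is smooth, $R\cong\PP^1$, and $\Gamma=C\cap R$ has at least two points. Suppose that
\[
\cE|_R\cong\OO(4)\oplus\OO(3)^{\oplus(n-1)},
\]
and let $P_x$ be the fiber of $\OO(4)$ at $x\in\Gamma$. Let $a_x$ be positive integers whose sum $M$ is prime. If the parabolic bundle $(\cE|_C,P_x,a_x/M)$ is stable with monodromy group $PGL_n$, then $\cE$ is fully stable on the general fiber.
\end{lemma}

\begin{proof}
Put $c=\prod a_x$. Choose an arc in $B$ along which the smoothing parameter of $x$ is $t^{Mc/a_x}$ and the other coordinates are constant. The resulting family $\mathcal X$ and the bundle $\cE$ are constant modulo $t^c$. Near $x$, the family has equation $uv=t^{Mc/a_x}$, where $u$ is a coordinate on $C$. The divisor $McR$ is Cartier, with local equation $u^{a_x}$.

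Choose a rational function $f$ on $\mathcal X$ whose divisor is $McR$ plus disjoint sections with multiplicities $\pm1$ that avoid the nodes. Let $\pi\colon\tilde{\mathcal X}\to\mathcal X$ be the normalization in the extension obtained by adjoining $f^{1/M}$. Since $a_x$ is prime to $M$, this cover is given near $x$ by
\[
u=\tilde u^M,\qquad v=\tilde v^M,\qquad \tilde u\tilde v=t^{c/a_x}.
\]
Its special fiber is a nodal union $\tilde C\cup\tilde R$ of smooth cyclic covers of degree $M$, totally ramified over $\Gamma$.

The divisor $D=c\tilde R$ is Cartier, with local equation $\tilde u^{a_x}$. Thus $D|_{\tilde C}=\sum a_x\tilde x$, and $\OO(D)$ has degree $-M$ on $\tilde R$. The ideal of $D$ contains $u$ and $t^c$, so $D$ maps into $R\times\operatorname{Spec}\CC[t]/(t^c)$. The subbundle $\OO(4)$ therefore pulls back to a subbundle $P\subset\pi^*\cE|_D$.

Consider $(\pi^*\cE)[D\posmod P]$. On $\tilde R$, it is an extension of a line bundle of degree $4M-M$ by $\pi^*\OO(3)^{\oplus(n-1)}$, so it is semistable. On $\tilde C$, it is the fully stable bundle \eqref{orbifold}. By Lemma \ref{basic}(3), $\pi^*\cE$ is fully stable on the generic fiber, and hence so is $\cE$.
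\end{proof}

\subsection{Limits of subbundles with prescribed determinant}
Call a map $\cL\to\bigwedge^kE$ from a line bundle \emph{decomposable} if it takes values in the cone over the Grassmannian. In a family of projective curves, the existence of a nonzero decomposable map is a closed condition. Indeed, these maps, taken up to scalars, are parameterized by a scheme that is projective over the base.

\begin{lemma}\label{test}
Let the distinguished fiber be $Y\cup T_1\cup\dots\cup T_m$, where $Y$ is smooth and the $T_i$ are disjoint smooth rational curves, each meeting $Y$ in $r+1$ points. Suppose that $\cE|_{T_i}\cong\OO(3)^{\oplus n}$. Let $\cL$ be a line bundle on the family which admits a nonzero decomposable map to $\bigwedge^k\cE$ on the general fiber. Set
\[
\delta_i=3k-\deg\cL|_{T_i},\qquad
\gamma_i=\begin{cases}\delta_i&\text{if }0\leq\delta_i<r,\\ r&\text{otherwise.}\end{cases}
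\]
Then $\cE|_Y$ has a subbundle $F$ of rank $k$ with
\[
\ex(F)\geq\deg\cL-k\mu(\cE)+\sum_i\gamma_i,
\]
where $\deg\cL$ and $\mu(\cE)$ are computed on the general fiber.
\end{lemma}

\begin{proof}
Choose an arc that smooths one node on each $T_i$ and preserves the other $r$. Its generic fiber is an irreducible nodal curve. After a base change, this fiber carries a nonzero decomposable section $s$ of $\bigwedge^k\cE\otimes\cL^{-1}$.

Let $w_0$ and $w_i$ be the orders of $s$ along $Y$ and $T_i$. The restrictions
\[
s_0=t^{-w_0}s|_Y\qquad\text{and}\qquad s_i=t^{-w_i}s|_{T_i}
\]
are nonzero decomposable rational sections, regular away from the smoothed nodes. They define subbundles $F\subset\cE|_Y$ and $F_i\subset\cE|_{T_i}$ of rank $k$. Let $z_i$ and $z_i'$ be the sums of the orders of $s_0$ and of $s_i$ at the points of $Y\cap T_i$. Then
\[
\deg F\geq\deg\cL|_Y+\sum_i z_i\qquad\text{and}\qquad 3k\geq\deg F_i\geq\deg\cL|_{T_i}+z_i'.
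\]
The first inequality says that $\ex(F)\geq\deg\cL-k\mu(\cE)+\sum(z_i+\delta_i)$, and the second says that $\delta_i\geq z_i'$. It suffices to show that $z_i+\delta_i\geq\gamma_i$.

Let $uv=t^e$ be the smoothed node on $T_i$, with $u$ a coordinate on $Y$. Expand $s=\sum_{j\in\ZZ}\alpha_ju^j$, where the $\alpha_j$ are vectors over $\CC((t))$. Then $w_0=\min\val(\alpha_j)$ and $w_i=\min(\val(\alpha_j)+ej)$. The orders of $s_0$ and $s_i$ at this node are $j_0$ and $-j_1$, for indices $j_0$ and $j_1$ attaining the first and the second minimum. Hence
\[
w_0+ej_0\geq w_i\geq w_0+ej_1.
\]
So the two orders have nonnegative sum, and both are nonnegative if $w_0=w_i$.

If $w_0=w_i$, we conclude that $z_i\geq 0$ and $\delta_i\geq z_i'\geq 0$. Then $z_i+\delta_i\geq\delta_i\geq\gamma_i$.

Suppose that $w_0\neq w_i$. The value of $s$ along each preserved node on $T_i$ has valuation at least $\max(w_0,w_i)$. Therefore one of $s_0$ and $s_i$ vanishes at all $r$ of these nodes, and $z_i+\delta_i\geq z_i+z_i'\geq r\geq\gamma_i$.
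\end{proof}

\section{Curves of large genus}\label{genus}

We now prove Theorem \ref{main}(1). Throughout the section, $r\geq 20$ and $g\geq 50r$, and we write $\rho=\rho(d,g,r)$. By Lemma \ref{period}, we may assume that $d\leq g+2r$.

\subsection{Reduction to a parabolic bundle}\label{setup}
Let $X$ be a general BN-curve of degree $d-2n$ and genus $g-2r$. Its Brill--Noether number is $\rho+2$. By Lemmas \ref{basic} and \ref{attach}, it suffices to prove that
\begin{equation}\label{goal}
\cN_X[\Gamma_2\posmod R_2][\Gamma_3\posmod R_3]
\end{equation}
is fully stable for two general hyperplane curves $R_2$ and $R_3$. The space of these configurations is smooth over $\cH$, and it is irreducible by the uniform position theorem.

Specialize $X$ to $C\cup R_1$, where $C$ is a general BN-curve of degree $d-3n$ and genus $g-3r$, and $R_1$ is a general hyperplane curve attached along $\Gamma_1$. Let one point $y$ of $\Gamma_3$ specialize to $R_1$. Let its other $r$ points, which form a set $\Delta_3$, and all the points of $\Gamma_2$ specialize to $C$. The bundle \eqref{goal} becomes $\OO(4)\oplus\OO(3)^{\oplus(n-1)}$ on $R_1$, and on $C$ it becomes
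\[
E=\cN_C[\Gamma_1\posmod R_1][\Gamma_2\posmod R_2][\Delta_3\posmod R_3].
\]
As in Lemma \ref{weights}, we obtain lines $P_x\subset E|_x$ for $x\in\Gamma_1$.

Let $S$ be the space of the data $(C,\Gamma_1,\Gamma_2,\Delta_3,y,R_1,R_2,R_3)$, where $C$ ranges over $\cH$. It is smooth over $\cH$. Let $H_i$ be the hyperplane spanned by $R_i$. Given $(C,\Gamma_1,\Gamma_2,\Delta_3)$, the remaining choices form a rational variety. Indeed, $y$ is a general point of $H_1\cap H_3$, it determines $R_1$, and each of $R_2$ and $R_3$ varies in $M_{0,r+1}$. By uniform position, $S$ is irreducible and its monodromy on $\Gamma_1$ is the full symmetric group.

The points of $\Gamma_1$ and $\Gamma_2$ are not general, so Corollary \ref{franchetta} does not apply to $S$. To get around this, consider the locus $S'\subset S$ where $C=D\cup\ell$ for a $2$-secant line $\ell$, and each of $\Gamma_1$ and $\Gamma_2$ has one point on $\ell$. Put
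\[
\Delta_0=D\cap\ell,\qquad\Delta_1=\Gamma_1\cap D,\qquad\Delta_2=\Gamma_2\cap D.
\]
Then $\Delta_0,\dots,\Delta_3$ are general divisors on $D$ of degrees $2,r,r,r$. They determine $\Gamma_1$ and $\Gamma_2$, because the last point of $\Gamma_i$ is $H_i\cap\ell$. The BN-curve $D$ has degree $d'=d-3n-1$ and genus $g'=g-3r-1$, so
\begin{equation}\label{numerics}
\rho(d',g',r)=\rho+2,\qquad g'\geq 46r,\qquad d'\leq g'+3r.
\end{equation}
Thus Corollary \ref{franchetta} applies to $S'$.

\subsection{Stability}

\begin{proposition}\label{norational}
Let $G$ be a subbundle of
\[
E'=\cN_D[\Delta_1\posmod R_1][\Delta_2\posmod R_2][\Delta_3\posmod R_3]
\]
of rank $0<k<n$, defined over the function field of $S'$. Then $\ex(G)\leq-7$.
\end{proposition}

\begin{proof}
Suppose that $\ex(G)>-7$, and put $\lambda=k/n$. By Corollary \ref{franchetta},
\[
\det G=\omega_D^a\otimes\OO_D(b)\otimes\OO_D\Big(\sum_{i=0}^3c_i\Delta_i\Big).
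\]
The same formula defines a line bundle when $D$ is nodal and the marked points are smooth.

Let $m=\lfloor(g'-3)/r\rfloor\geq 45$. We will specialize $D$ to $Y\cup T_1\cup\dots\cup T_m$, where $Y$ is a general BN-curve and the $T_i$ are general hyperplane curves. The genus of $Y$ lies between $3$ and $r+2$, and its Brill--Noether number is $\rho+m+2$. A special BN-curve of genus at most $r+2$ has Brill--Noether number at most $1$. So $Y$ is nonspecial, and Theorem \ref{interp}(2) applies to it with up to $m+2$ hyperplane curves.

\subsubsection*{Step 1: The rank of $G$}
Place all the marked points on $Y$. We claim that every rank $k$ subbundle of $E'|_Y$ has excess at most $k(n-k)/n+2$. It suffices to check this after a further specialization.

Move one point of $\Delta_0$ to a point of $(Y\cap H_1)\setminus\Delta_1$, and the other to a point of $(Y\cap H_2)\setminus\Delta_2$. Then $R_1$ and $R_2$ become general hyperplane curves for $Y$. Specialize $R_3$ as in Lemma \ref{pairs}, using $\lfloor r/2\rfloor$ pairs in $\Delta_3$. Up to a twist, the resulting bundle is obtained from a bundle as in Theorem \ref{interp}(2) by omitting two modifications and adding at most one. The claim now follows from Lemma \ref{excess}.

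Both $\omega$ and $\OO(1)$ have degree $n$ on $T_i$. So, when we apply Lemma \ref{test} to $E'$ and $\det G$, all the $\delta_i$ are equal to
\[
\delta=3k-(a+b)n.
\]
If $\gamma$ is the common value of the $\gamma_i$, the lemma gives
\[
\ex(G)+m\gamma\leq\frac{k(n-k)}{n}+2.
\]
Hence $|\ex(G)|<r$ and $m\gamma<k(n-k)/n+9<\min(n,10k)$. In particular $\gamma<r$, so $\gamma=\delta$ and
\begin{equation}\label{delta}
0\leq\delta<\min(n/m,\,k).
\end{equation}
It follows that $a+b\in\{1,2\}$. Since $3\lambda=a+b+\delta/n$, we get
\begin{equation}\label{lambda}
1/3\leq\lambda<7/10.
\end{equation}

\subsubsection*{Step 2: The coefficients $c_i$}
Fix $i\in\{0,1,2,3\}$, and choose $j\in\{1,2,3\}$ different from $i$. Form $\lfloor r/2\rfloor$ pairs $\{p,q\}$ in $\Delta_j$. Let $E''$ be the modification of $\cN_D$ by $[p\leftrightarrow q]$ for all these pairs. Let $Z$ consist of the unpaired points of $\Delta_1+\Delta_2+\Delta_3$, so $\deg Z\leq 2r+1$.

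Omit the modifications of $E'$ along $Z$, and specialize $R_j$ as in Lemma \ref{pairs}. This produces a nonzero decomposable map from $\cL=(\det G)(-Z)$ to $\bigwedge^kE''$. By \eqref{lambda},
\[
\deg\cL-k\mu(E'')=\ex(G)-(1-\lambda)\deg Z>-8-\tfrac43r.
\]

Both $\cL$ and $E''$ depend only on the curve and its marked points. Specialize $D$ as before. This time, place $h=\lfloor\frac12\deg\Delta_i\rfloor$ points of $\Delta_i$ on each of $T_1$ and $T_2$, and all the other marked points on $Y$. By Theorem \ref{interp}(2) and Lemma \ref{excess}, subbundles of $E''|_Y$ have excess at most $n/4$. Lemma \ref{test} gives
\[
2\gamma_1=\gamma_1+\gamma_2<8+\tfrac43r+\tfrac14r\leq 2r,
\]
where the last inequality uses $r\geq 20$. Thus $\gamma_1<r$, which means that
\[
0\leq\delta-c'h<r,
\]
where $c'$ is the coefficient of $\Delta_i$ in $\cL$.

If $i=0$, then $h=1$ and $c'=c_0$, so $|c_0|<r$. If $i\geq1$, then $c'=c_i-1$. In this case $\delta<h$ and $3h\geq r$, so $-2\leq c'\leq 0$ and $|c_i|\leq 1$. Altogether, $\Sigma=\sum c_i\deg\Delta_i$ satisfies $|\Sigma|<5r$.

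\subsubsection*{Step 3: The degree of $G$}
We have $\deg E'=2g'-2+2d'+3r$ and $a+b-3\lambda=-\delta/n$. Therefore
\[
(a-\lambda)(2g'-2-d')=\ex(G)+\frac{\delta d'}{n}-\Sigma+3r\lambda.
\]
By \eqref{numerics} and \eqref{delta}, $\delta d'/n<d'/m<2r$. The right-hand side thus has absolute value less than $r+2r+5r+3r=11r$.

On the left, $|a-\lambda|>3/10$ by \eqref{lambda}, since $a$ is an integer. Also $2g'-2-d'\geq 43r-2$ by \eqref{numerics}. The left-hand side thus has absolute value greater than $12r$. This is a contradiction.
\end{proof}

\begin{proposition}\label{stable}
At a general point of $S$, the parabolic bundle $(E,P_x)$ with all weights equal to $1/(r+1)$ is stable.
\end{proposition}

\begin{proof}
Suppose that it is not stable over the algebraic closure of $\CC(S)$. We first find a nonzero proper subbundle $F$, defined over $\CC(S)$, whose parabolic slope is at least that of $E$. If $E$ is unstable, take the maximal destabilizing subbundle. If it is semistable but not polystable, take the socle.

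Suppose that it is polystable. Each line $P_x$ lies in exactly one stable summand. That summand is not isomorphic to any other as a parabolic bundle, so it is uniquely determined. We obtain a Galois invariant partition of $\Gamma_1$ into at most $n$ parts. The Galois group acts on the $n+2$ points of $\Gamma_1$ as the full symmetric group, so there is only one part. Take $F$ to be the summand containing all the $P_x$.

The weights sum to $1$, so $\ex(F)>-1$ in each case.

The subbundle $F$ is a rational section of the relative Quot scheme over $S$. Its closure is proper over $S$, and $S$ is smooth along $S'$. By the Lang--Nishimura lemma, $F$ has a flat limit $F_0$ on $D\cup\ell$ defined over $\CC(S')$. Let $F_D$ and $F_\ell$ be the saturations of its images on the two components. Both have rank $k=\rk F$. The sheaf $F_0$ has finite colength in the kernel of $F_D\oplus F_\ell\to E|_{\Delta_0}$, and the image of this map has length at least $2k$. Comparing Euler characteristics gives
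\[
\deg F\leq\deg F_D+\deg F_\ell.
\]

The bundle $E|_\ell$ contains $\OO_\ell^{\oplus n}$ with colength $4$, so $\deg F_\ell\leq 4$. The bundle $E|_D$ contains $E'$ with colength $2$. Hence $G=F_D\cap E'$ has $\deg G\geq\deg F-6$, and so $\ex(G)>-7$. This contradicts Proposition \ref{norational}.
\end{proof}

\subsection{Primitivity}
Stability is preserved by small changes of the weights. So we may choose an arbitrarily large prime $M$, and weights $a_x/M$ summing to $1$, for which $(E,P_x)$ is stable at a general point of $S$. The local monodromies are then reflections of order $M$. Let $G\subset GL_n$ be the preimage of the monodromy group. It acts irreducibly.

\begin{proposition}\label{primitive}
If $M>n$, then $G$ is primitive at a general point of $S$.
\end{proposition}

\begin{proof}
Let $G'\subset G$ be the normal subgroup generated by the local reflections. By Clifford theory, the irreducible constituents of $\CC^n$ under $G'$ all have the same multiplicity. A constituent on which some reflection acts nontrivially has multiplicity one, so all of them do.

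Since $M>n$ is prime, $G'$ preserves each block of any system of imprimitivity. This has two consequences. First, the decomposition into constituents under $G'$ is the unique system with the largest number of blocks. Second, the action on the set of blocks factors through $\pi_1(C)$.

A system with $h$ blocks is therefore equivalent to the following algebraic data: a connected \'etale cover $\phi\colon C'\to C$ of degree $h$, and an isomorphism $E\cong\phi_*W$ such that each $P_x$ lies in the fiber of $W$ at some point $x'$ over $x$. For the converse direction, note that such data split the parabolic bundle on a Galois closure of $\phi$, and that endomorphisms of a polystable parabolic bundle are flat. The existence of these data is a constructible condition.

Fix a general $C$. Let $S_C$ be the fiber of $S$ over $C$, with the points $x_1,\dots,x_{r+1}$ of $\Gamma_1$ ordered. Suppose that the largest number of blocks at a general point of $S_C$ is $h\geq 2$. There are finitely many \'etale covers of degree $h$, so one cover $\phi$ occurs generically. By uniqueness, the pair $(x_1',x_2')$ is determined up to $\operatorname{Aut}(\phi)$. So at least one and at most $h$ of the $h^2$ lifts of $(x_1,x_2)$ occur. It follows that $S_C\times_{C^2}(C')^2$ is reducible.

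We show that this is false. Let $I$ be the variety of ordered $(r+1)$-tuples of distinct points of $C$ in a hyperplane. The map $S_C\to I$ has irreducible general fiber. By uniform position, the generically finite map $I\to C^r$ has full symmetric monodromy. A simply tangent hyperplane gives a transposition as a local monodromy. This loop and all its conjugates are trivial in $\pi_1(C^r)$. Hence the monodromy is still the full symmetric group over any connected \'etale cover of $C^r$, in particular over $(C')^2\times C^{r-2}$. So $S_C\times_{C^2}(C')^2$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
For $M$ large, Proposition \ref{primitive} and Lemma \ref{group} give $G=GL_n$. By Lemma \ref{weights}, the general bundle \eqref{goal} is fully stable. As explained in \S\ref{setup}, this proves the theorem.
\end{proof}

\section{Complete embeddings of arbitrary curves}\label{arbitrary}

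This section proves Theorem \ref{complete}, without degeneration. We use two results.

\begin{theorem}[Du--Sun \cite{DS}]\label{dusun}
Let $C$ have genus $g\geq 2$, and put $A=g(k+1)^2$. If $\deg L-g-k\geq A(A+1)$, then $R^k(L)$ is stable.
\end{theorem}

\begin{theorem}[Guralnick--Tiep \cite{GT}]\label{moment}
Let $\dim V\geq 5$, and let $G\subset GL(V)$ be a closed subgroup with $G^0$ reductive. If $\dim\End_G(V^{\otimes4})=24$, then $G\supset SL(V)$.
\end{theorem}

Fix a curve $C$ of genus $g\geq 5$. Put $j=k+1$ and $E=R^k(L)^*$, so that $E|_x=H^0(L(-jx))^*$. For $p\in C$, evaluation at $p$ defines a section $u_p$ of $E$, up to a scalar. It vanishes to order $j$ at $p$. For $\mathbf p=(p_1,\dots,p_4)\in C^4$ and $\sigma\in S_4$, put
\[
u_\sigma(\mathbf p)=u_{p_{\sigma(1)}}\otimes\dots\otimes u_{p_{\sigma(4)}}\in H^0\big(E^{\otimes4}(-jD)\big),\qquad D=\sum p_i.
\]
If $\deg L$ is large and the $p_i$ are distinct, these $24$ sections are linearly independent at every point outside $D$.

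\begin{lemma}\label{sections}
For $\deg L$ sufficiently large and $\mathbf p$ general, the $u_\sigma(\mathbf p)$ form a basis of $H^0(E^{\otimes4}(-jD))$.
\end{lemma}

\begin{proof}
By semicontinuity, it suffices to find one divisor $D$ for which this space has dimension $24$ whenever $\deg L$ is large.

A translation preserving $W_4\subset\Pic^4C$ also preserves the theta divisor $W_{g-1}$, so it is trivial. Moreover, $\Sym^4C\to W_4$ is birational. Hence, for a general $D$, the fiber over $0$ of the map
\[
C^4\to\Pic^0C,\qquad(x_1,\dots,x_4)\mapsto j\Big(\sum x_i-D\Big)
\]
consists of $24$ reduced points. Fix such a $D$.

On $C\times C^4$, let $\mathcal A$ be the pullback of $\omega_C(jD)$ from the first factor, twisted by $-j\sum_i\Delta_{0i}$. Here $\Delta_{0i}$ is the diagonal between the first factor and the $i$th factor of $C^4$. Let $\pi$ be the projection to $C^4$. Serre duality and the K\"unneth formula give
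\[
H^0\big(E^{\otimes4}(-jD)\big)^*\cong H^1\big(C\times C^4,\mathcal A\otimes\pi^*L^{\boxtimes4}\big).
\]
The sheaves $R^q\pi_*\mathcal A$ do not depend on $L$. By Fujita's vanishing theorem, once $\deg L$ is large, the right-hand side is $H^0(R^1\pi_*\mathcal A\otimes L^{\boxtimes4})$. By duality and base change, $R^1\pi_*\mathcal A$ is a line bundle on the fiber described above. So it has length $24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Let $\Pi$ be an endomorphism of $E^{\otimes4}$. By Lemma \ref{sections},
\[
\Pi\big(u_{\mathrm{id}}(\mathbf p)\big)=\sum_{\sigma\in S_4}c_\sigma(\mathbf p)\,u_\sigma(\mathbf p)
\]
for rational functions $c_\sigma$ on $C^4$. By the independence noted above, these functions are regular away from the diagonals.

Such a function is constant. Otherwise, let $e>0$ be its largest pole order along a diagonal, attained along $\Delta_{12}$, say. We get a nonzero section of $\OO(e\sum_{a<b}\Delta_{ab})|_{\Delta_{12}}$. But $\Delta_{12}$ is covered by the curves on which $p_1=p_2$ moves while $p_3$ and $p_4$ stay fixed. On these curves the bundle has degree $e(6-2g)<0$, a contradiction.

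The sections $u_p$ span the fibers of $E$, so $\Pi$ is a linear combination of the permutations of the factors. Thus $\dim\End(E^{\otimes4})=24$. By Theorem \ref{dusun}, $E$ is stable. The endomorphisms of $E^{\otimes4}$ are therefore exactly the endomorphisms of the corresponding representation of the monodromy group. By Theorem \ref{moment}, this group is the full projective linear group.
\end{proof}

\end{document}
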